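\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A local spectral condition for tight Hamilton cycles in sparse $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin, Lu, Yuan and Zhao proved that a $3$-graph has a perfect matching when all its link graphs have large spectral radius. Such a condition can hold only in a dense hypergraph. We show that a spectral gap in the links forces a tight Hamilton cycle, in every uniformity, and even when all degrees are polylogarithmic. Let $H$ be a regular $k$-graph on $n$ vertices whose link graphs all have two-sided spectral gap at least $\delta$. We prove that if all nonzero codegrees are at least $(\log n/\delta)^{3000k^2}$ and $n$ is large, then $H$ has a tight Hamilton cycle. Regularity may be replaced by a suitable perfect fractional matching. As an application, we extend the Dirac-type theorem of R\"odl, Ruci\'nski and Szemer\'edi to pseudorandom and random host hypergraphs of polylogarithmic codegree. For random hosts, the theorem of Allen, Parczyk and Pfenninger requires polynomial codegree.
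\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, and all logarithms are natural. A \emph{$k$-graph} $H$ has a vertex set $V(H)$ and a set $E(H)$ of $k$-element subsets of $V(H)$, called edges. The \emph{degree} of a set of vertices is the number of edges containing it, and $\delta_j(H)$ is the smallest degree of a $j$-set. Degrees of $(k-1)$-sets are called \emph{codegrees}, and $H$ is \emph{regular} if all vertices have the same positive degree. For a $(k-2)$-set $S$, the \emph{link graph} $N_H(S)$ consists of the pairs $uv$ with $S\cup\{u,v\}\in E(H)$.

A \emph{tight path} is a sequence of distinct vertices in which any $k$ consecutive vertices form an edge. A \emph{tight Hamilton cycle} is a cyclic ordering of $V(H)$ with the same property. Such a cycle contains a perfect matching when $k$ divides $|V(H)|$.

R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} proved that $\delta_{k-1}(H)\ge(1/2+\gamma)n$ forces a tight Hamilton cycle in a large $n$-vertex $k$-graph. The constant $1/2$ is optimal by a construction of Katona and Kierstead \cite{KK}. For other degree conditions see \cite{RRRSS,LWZZ}.

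Lin, Lu, Yuan and Zhao \cite{LLYZ} asked whether the spectra of the link graphs can take the place of degrees. They showed that a large $3$-graph of order $n\equiv0\pmod 3$ has a perfect matching if every link graph has spectral radius above $(2/3+\gamma)n$. Liu and O \cite{LO} found the exact threshold, Lu and Yuan \cite{LY} studied $3$-partite $3$-graphs, and Liu \cite{Liu} found the exact thresholds for loose and tight Hamilton cycles in $3$-graphs. In all these results the spectral radii are linear in $n$, so the hypergraphs are dense.

For graphs, the strength of spectral conditions is that a \emph{gap} in the spectrum works without density. Krivelevich and Sudakov \cite{KS} proved that sparse regular graphs with small second eigenvalue are Hamiltonian. Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS} proved their conjecture that a large constant eigenvalue ratio suffices. See Brada\v{c} and Janzer \cite{BJ} for regular graphs with much weaker expansion.

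Less is known for tight cycles. The results for quasirandom $3$-graphs in \cite{AL,CHL,Shu} need positive density. Frieze, Krivelevich and Loh \cite{FKL} assume that small configurations occur as often as in a random $3$-graph, which requires polynomial codegrees. H\`an, Han and Morris \cite{HHM} treat sparse pseudorandom hypergraphs, but find loose cycles.

In this paper we show that spectral gaps in the links are enough. Let $w:E(H)\to(0,\infty)$ be a weighting. For $S\subseteq V(H)$ put $w(S)=\sum_{e\supseteq S}w(e)$, and call $S$ a \emph{face} if $w(S)>0$. For a face $S$ with $0\le|S|\le k-2$, the weighted link graph $N_w(S)$ has as vertices those $u\notin S$ for which $S\cup\{u\}$ is a face, and the pair $uv$ has weight $w(S\cup\{u,v\})$. Remove one copy of the eigenvalue $1$ from the spectrum of the random walk on $N_w(S)$, and let $\lambda_w(S)$ be the largest absolute value that remains. We omit $w$ when it is constant. Then, for $|S|=k-2$, the graph $N(S)$ is $N_H(S)$ without its isolated vertices.

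\begin{thm}\label{thm:regular}
Let $k\ge3$, let $n$ be sufficiently large in terms of $k$, and let $0<\delta<1$. Let $H$ be a regular $k$-graph on $n$ vertices such that $N(S)$ is connected for every face $S$ with $|S|\le k-3$. Suppose that for every face $S$ with $|S|=k-2$, the graph $N(S)$ has minimum degree at least $(\log n/\delta)^{3000k^2}$ and
\[
\lambda(S)\le\frac{1-\delta}{k-1}.
\]
Then $H$ has a tight Hamilton cycle.
\end{thm}

For example, a large connected regular $3$-graph has a tight Hamilton cycle if each vertex link has polylogarithmic minimum degree and $\lambda\le0.49$. The links may be very small, and almost all $(k-1)$-sets may have degree zero.

Theorem~\ref{thm:regular} follows from our main result, in which any inverse polylogarithmic gap is allowed. The weighting $w$ is a \emph{perfect fractional matching} if $w(\{v\})=1$ for every vertex $v$.

\begin{thm}\label{thm:main}
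Let $k\ge3$, let $n$ be sufficiently large in terms of $k$, and let $0<\delta<1$. Let $H$ be a $k$-graph on $n$ vertices with a perfect fractional matching $w$ such that
\begin{itemize}
\item[(i)] $\lambda_w(S)\le1-\delta$ for every face $S$ with $|S|\le k-2$;
\item[(ii)] $n^{-2k}\le w(e)\le(\delta/\log n)^{3000k^2}\,w(S)$ for every edge $e$ and every $(k-1)$-set $S\subset e$.
\end{itemize}
Then $H$ has a tight Hamilton cycle.
\end{thm}

Condition (i) says that $(H,w)$ is a two-sided local spectral expander, the standard notion of a high-dimensional expander \cite{DK,Opp}. It neither implies nor follows from the condition in \cite{LLYZ}. To our knowledge, Theorems~\ref{thm:regular} and~\ref{thm:main} are the first spectral conditions that force tight Hamilton cycles at polylogarithmic degree for $k\ge3$.

Some polynomial relation between the codegrees and $\delta$ is necessary. Take two complete $k$-graphs of equal order that share $2k-3$ vertices. The nonzero codegrees are of order $n$, and there is a perfect fractional matching for which all links have gap $\Omega(1/n)$. However, a tight Hamilton cycle would have to cross between the two cliques twice, using $k-1$ shared vertices each time.

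Our third result is a sparse version of the theorem of R\"odl, Ruci\'nski and Szemer\'edi, which is the case where $G$ is complete and $d=n$. Here $J$ is the all-ones matrix and $\|\cdot\|$ is the operator norm.

\begin{thm}\label{thm:dirac}
Let $k\ge3$ and $0<\gamma<1/2$, let $n$ be sufficiently large, and let $d\ge(\log n)^{4000k^2}$. Let $G$ be a $k$-graph on $[n]$. Suppose that for every $(k-2)$-set $S$, the graph $N_G(S)$ on $[n]\setminus S$ has maximum degree at most $2d$, and its adjacency matrix $A_S$ satisfies
\[
\Big\|A_S-\frac dnJ\Big\|\le\frac{\gamma d}{20k}.
\]
Then every spanning $H\subseteq G$ with $\delta_{k-1}(H)\ge(1/2+\gamma)d$ has a tight Hamilton cycle.
\end{thm}

\begin{cor}\label{cor:random}
Let $k\ge3$, $\gamma>0$ and $p\ge(\log n)^{4000k^2}/n$. With probability $1-o(1)$, every spanning subgraph $H$ of the binomial random $k$-graph $G^{(k)}(n,p)$ with $\delta_{k-1}(H)\ge(1/2+\gamma)pn$ has a tight Hamilton cycle.
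\end{cor}

Allen, Parczyk and Pfenninger \cite{APP} proved this for $p\ge n^{-1+\eta}$ with any fixed $\eta>0$. Our range is optimal up to the power of the logarithm, since for $p=o(\log n/n)$ some codegrees are zero. We have not optimized the exponents. In view of \cite{DMMPS}, we propose the following conjecture, which our method does not reach.

\begin{conj}
For every $k\ge3$ there is $c>0$ such that every regular $k$-graph with $\lambda(S)\le c$ for all faces $S$ with $|S|\le k-2$ has a tight Hamilton cycle.
\end{conj}

We prove Theorem~\ref{thm:main} by absorption, and build every part of the cycle from one random walk. The absorbers are sampled so that the vertices they leave behind are very evenly distributed. We can therefore cover almost all of those vertices by long paths, one layer at a time. All remaining connections are then made at once.

Several ingredients come from earlier work. Joos, K\"uhn and Sch\"ulke \cite{JKS} used the walk defined by a perfect fractional matching in dense hypergraphs. Our absorber has the ladder shape used for graphs in \cite{KO,Mon}, and related structures for tight paths appear in \cite{ABKP,APP}. Selecting disjoint paths by Haxell's theorem is a known device, see \cite{FN}. Lemma~\ref{lem:round} is a variant of a rounding theorem of Chekuri, Vondr\'ak and Zenklusen \cite{CVZ}.

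\section{Preliminaries}

We start with three known tools. A \emph{cover} of a family of sets is a set that meets all its members.

\begin{thm}[Haxell \cite{Hax}]\label{thm:haxell}
Let $\mathcal H_i$, $i\in I$, be finitely many families of nonempty sets of size at most $b$. Suppose that for every nonempty $I'\subseteq I$, the family $\bigcup_{i\in I'}\mathcal H_i$ has no cover of size at most $(2b-1)(|I'|-1)$. Then there are pairwise disjoint sets $h_i\in\mathcal H_i$, $i\in I$.
\end{thm}

\begin{thm}[Oppenheim \cite{Opp}]\label{thm:opp}
Let $S$ be a face with $|S|\le k-3$ such that $N_w(S)$ is connected. If $\lambda_w(S\cup\{v\})\le\lambda<1$ for every vertex $v$ of $N_w(S)$, then $\lambda_w(S)\le\lambda/(1-\lambda)$.
\end{thm}

\begin{lemma}\label{lem:conc}
Let $Z$ be a function of independent random variables $\Gamma_1,\ldots,\Gamma_N$. Suppose that for each $i$ there is a function $Z_i$ of $(\Gamma_j)_{j\ne i}$ such that $0\le Z-Z_i\le c$ and $\E[Z-Z_i\mid\Gamma_j,\,j\ne i]\le b_i$. If $b=\sum_i b_i$, then for $t>0$,
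\[
\Pp(|Z-\E Z|\ge t)\le2\exp\Big(-\frac{t^2}{2c(b+t)}\Big).
\]
\end{lemma}

\begin{proof}
The $i$th increment of the Doob martingale of $Z$ equals the $i$th increment of the Doob martingale of $Z-Z_i$. It has absolute value at most $c$ and conditional variance at most $cb_i$. Apply Freedman's inequality \cite{Fre}.
\end{proof}

For the rest of this section, $H$, $w$ and $\delta$ are as in Theorem~\ref{thm:main}, and $V=V(H)$. Asymptotic notation refers to $n\to\infty$ with $k$ fixed, and $a=b\pm c$ means $|a-b|\le c$. Put
\begin{gather*}
r=k-1,\qquad\beta=(\delta/2)^{k^2},\qquad T=\lceil\beta^{-1}\log^2n\rceil,\qquad\ell=T^2,\\
L=\ell^{14},\qquad\eps=\ell^{-100},\qquad D=\ell^{1000}.
\end{gather*}
Since $T\le(\log n/\delta)^{k^2+2}$, condition (ii) gives $w(e)\le w(S)/D$ for all $r$-sets $S\subset e$. In particular $D\le n$.

We always use Lemma~\ref{lem:conc} with $c\le\ell^{-800}$ and $b\le10$. It then gives
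\begin{equation}\label{eq:conc}
Z=\E Z\pm\ell^{-110}\quad\text{with probability at least }1-e^{-\ell}.
\end{equation}
As $\ell\ge\log^4n$, we may take union bounds over $n^{O(1)}$ such events.

\medskip
\noindent\textbf{The random walk.}
Let $\Omega$ be the set of ordered faces of size $r$. For $x\in\Omega$ put
\[
\pi(x)=\frac{w(x)}{r!\,n}\ge n^{-3k},\qquad p(v\mid x)=\frac{w(x\cup\{v\})}{w(x)}\le\frac1D\quad(v\notin x),
\]
and put $p(v\mid x)=0$ for $v\in x$. Let $(X_i)_{i\in\mathbb Z}$ be the stationary sequence of vertices in which $r$ consecutive terms have law $\pi$, and the next term has law $p(\cdot\mid x)$, where $x$ consists of the previous $r$ terms. Any $k$ consecutive terms form an edge, chosen proportionally to $w$ and ordered at random. Each $X_i$ is uniform on $V$, and the reversed sequence has the same law.

For a finite sequence $a$, let $\bar a$ be its reverse, and let $P(a)$ be the probability that $X_1,X_2,\ldots$ begins with $a$. Let $M$ be the transition matrix on $\Omega$ from $(X_1,\ldots,X_r)$ to $(X_2,\ldots,X_k)$, and put $K(x,y)=M^r(x,\bar y)$.

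\begin{lemma}\label{lem:mix}
For all $t\ge T$ and $x,y\in\Omega$, both $M^t(x,y)$ and $K^t(x,y)$ equal $(1\pm n^{-5})\pi(y)$.
\end{lemma}

\begin{proof}
All norms here are $L^2$-norms. Let $Y_1,\ldots,Y_k$ be $k$ consecutive terms of the walk, listed in any fixed order. Let $h$ be a function of $Y_1,\ldots,Y_j$ and $Y_k$, where $0\le j<r$. For $j\le i\le r$ put $d_i=\|h-\E[h\mid Y_1,\ldots,Y_i]\|$.

Suppose $i<r$. Given $Y_1,\ldots,Y_i$, the pair $(Y_{i+1},Y_k)$ is a random edge of the weighted link graph of these vertices. So (i) gives $d_{i+1}^2\ge d_i^2-(1-\delta)^2d_i^2\ge\delta d_i^2$. Hence
\begin{equation}\label{eq:down}
d_j\le\delta^{-r/2}d_r .
\end{equation}

Now let $f\in L^2(\pi)$ have mean $0$ and norm $1$, and put $F=f(X_1,\ldots,X_r)$. For $0\le j\le r$ define
\[
g_j=\E[F\mid X_i,\ i\le j],\qquad h_j=\E[F\mid X_1,\ldots,X_j],\qquad e_j=\|F-h_j\|.
\]
Let $\theta=\|F-g_0\|$. Then $\theta^2=1-\|M^rf\|^2$ and $\|F-g_j\|\le\theta$ for all $j$. Since $g_{j-1}$ is a function of $X_{j-r},\ldots,X_{j-1}$, applying (\ref{eq:down}) to $h_j$ in the edge $X_{j-r},\ldots,X_j$ gives
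\[
\|h_j-h_{j-1}\|\le\delta^{-r/2}\|h_j-g_{j-1}\|\le\delta^{-r/2}(e_j+\theta).
\]
Thus $e_{j-1}+\theta\le2\delta^{-r/2}(e_j+\theta)$. As $e_r=0$ and $e_0=1$, we obtain $\theta^2\ge4^{-r}\delta^{r^2}\ge2\beta$. Hence $\|M^rf\|\le1-\beta$.

Reversal preserves $\pi$, so $K$ also has norm at most $1-\beta$ on functions of mean $0$. Therefore the relative error in the lemma is at most $n^{3k}(1-\beta)^{\lfloor t/r\rfloor}\le n^{-5}$.
\end{proof}

For $x,y\in\Omega$ and a possibly empty sequence $z$, define
\[
\omega(x,z,y)=\frac{P(xzy)}{\pi(x)\pi(y)}=\omega(\bar y,\bar z,\bar x).
\]
If a sequence $a$ ends with $x$ and a sequence $b$ begins with $y$, then the Markov property gives
\begin{equation}\label{eq:cut}
P(azb)=P(a)\,\omega(x,z,y)\,P(b).
\end{equation}
By Lemma~\ref{lem:mix},
\begin{equation}\label{eq:sum}
\sum_{z\in V^t}\omega(x,z,y)=\frac{M^{t+r}(x,y)}{\pi(y)}=1\pm n^{-5}\qquad(t\ge T).
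\end{equation}

For $g:V\to[0,\infty)$ write $p(g\mid x)=\sum_vp(v\mid x)g(v)$. We call $g$ \emph{$\eta$-even} if $p(g\mid x)=1\pm\eta$ for all $x\in\Omega$, and \emph{$\eta$-sparse} if $p(g\mid x)\le\eta$ for all $x\in\Omega$. A set is $\eta$-sparse if its indicator is. Averaging over $x$ with law $\pi$ shows that an $\eta$-sparse set has at most $\eta n$ elements.

\begin{lemma}\label{lem:prod}
Let $I\subset\mathbb Z$ be finite, and let $I_0$ be a nonempty finite interval disjoint from $I$. For $i\in I$ let $g_i\ge0$ satisfy $a_i\le p(g_i\mid x)\le b_i$ for all $x\in\Omega$, where $a_i\ge0$. Then
\[
\prod_{i\in I}a_i\le\E\Big[\prod_{i\in I}g_i(X_i)\ \Big|\ X_j,\ j\in I_0\Big]\le\prod_{i\in I}b_i .
\]
\end{lemma}

\begin{proof}
Reveal the terms to the right of $I_0$ one at a time, and then those to the left. Given what has been revealed, the law of the next term is always a convex combination of the laws $p(\cdot\mid x)$.
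\end{proof}

The next two lemmas will let us cover almost all vertices by long paths. A fractional matching of a graph is a nonnegative edge weighting with total at most $1$ at each vertex.

\begin{lemma}\label{lem:round}
Let $f$ be a fractional matching of a bipartite graph with at most $n^2$ edges. Consider at most $n^{k+2}$ functions $\varphi$ from its edges to $[0,4/D]$, each satisfying $\langle\varphi,f\rangle\le3$. Then there is a matching $\mathcal M$ with $\sum_{e\in\mathcal M}\varphi(e)=\langle\varphi,f\rangle\pm\eps$ for every $\varphi$.
\end{lemma}

\begin{proof}
Put $h=\lceil3\log_2n\rceil$ and $\theta=\ell^{-101}$. Rounding $f$ down to multiples of $2^{-h}$ changes each $\langle\varphi,f\rangle$ by less than $\eps/2$. Suppose that all values of $f$ are multiples of $2^{-i}$, where $i\ge1$, and that $\langle\varphi,f\rangle\le4$ for every $\varphi$. We make all values multiples of $2^{-i+1}$, while changing each $\langle\varphi,f\rangle$ by at most $6\theta$. Since $6\theta h\le\eps/2$, repeating this for $i=h,\ldots,1$ proves the lemma.

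Let $O$ be the set of edges whose value is an odd multiple of $2^{-i}$. Then $2^{-i}\sum_{e\in O}\varphi(e)\le4$. At each vertex, pair up the incident edges of $O$, leaving at most one unpaired. This splits $O$ into open trails and closed trails of even length.

Cut each edge of $O$ independently with probability $\theta$, and lower its value by $2^{-i}$. By (\ref{eq:conc}) and a union bound, we can fix an outcome in which each $\langle\varphi,f\rangle$ drops by at most $5\theta$, and the uncut edges form trails of length at most $\ell/\theta$.

Along each of these trails add $2^{-i}$ and $-2^{-i}$ alternately, choosing one of the two patterns independently at random. The expected change in $\langle\varphi,f\rangle$ is zero. The amount added on one trail is at most $4\ell/(\theta D)$. So by (\ref{eq:conc}) we can fix an outcome in which every change is at most $\theta$.

The total value of two paired edges never increases. If a vertex has an unpaired edge of $O$, then its total was at most $1-2^{-i}$. Hence $f$ is still a fractional matching.
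\end{proof}

\begin{lemma}\label{lem:cover}
Let $1/2\le q\le1$, and let $U_1,\ldots,U_L\subseteq V$ be disjoint sets such that each $\chi_t=(L/q)\one_{U_t}$ is $2\eps$-even. For $s\le L$ and $\Phi:V^s\to[0,2/D]$, put
\[
\mu(\Phi)=\frac{qn}L\,\E\Big[\Phi(X_1,\ldots,X_s)\prod_{t=1}^s\chi_t(X_t)\Big].
\]
Consider at most $n^{k+1}$ functions $\Phi:V^L\to[0,2/D]$ with $\mu(\Phi)\le2$. Then there is a family $\mathcal P\subseteq U_1\times\cdots\times U_L$ of vertex-disjoint tight paths such that $\sum_{z\in\mathcal P}\Phi(z)=\mu(\Phi)\pm\ell^{-45}$ for every $\Phi$.
\end{lemma}

\begin{proof}
For $z\in V^t$ with $P(z)>0$, let $p(v\mid z)=P(zv)/P(z)$, which is at most $1/D$. For all $1\le t<L$ and $v\in V$, add the function $z\mapsto p(v\mid z)$ on $V^t$ to our list. By Lemma~\ref{lem:prod}, its $\mu$-value is
\begin{equation}\label{eq:load}
\frac qL\,\E\Big[\prod_{i\le t}\chi_i(X_i)\ \Big|\ X_{t+1}=v\Big]\le\frac qL(1+2\eps)^L .
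\end{equation}
For a listed function $\Phi$ on $V^s$ and $t\le s$, define
\[
\Phi_t(z)=\E\Big[\Phi(X_1,\ldots,X_s)\prod_{t<i\le s}\chi_i(X_i)\ \Big|\ (X_1,\ldots,X_t)=z\Big]\le\frac4D .
\]
Let $\theta=\ell^{-60}$. We construct families $\mathcal P_t\subseteq U_1\times\cdots\times U_t$ of vertex-disjoint sequences $z$ with $P(z)>0$ such that, for every listed $\Phi$ on $V^s$ with $s\ge t$,
\begin{equation}\label{eq:inv}
\sum_{z\in\mathcal P_t}\Phi_t(z)=(1-\theta)^{t-1}\mu(\Phi)\pm(t-1)\eps .
\end{equation}
The family $\mathcal P_1=U_1$ satisfies this exactly. Given $\mathcal P_t$, put
\[
f(z,v)=(1-\theta)\,p(v\mid z)\,\chi_{t+1}(v)\qquad(z\in\mathcal P_t,\ v\in U_{t+1}).
\]
The total of $f$ at $z$ is at most $(1-\theta)(1+2\eps)\le1$. By (\ref{eq:load}) and (\ref{eq:inv}), its total at $v$ is at most $(1-\theta)\big((1+2\eps)^L+2L^2\eps\big)\le1$. So $f$ is a fractional matching on its support. Moreover,
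\[
\sum_{z,v}f(z,v)\Phi_{t+1}(zv)=(1-\theta)\sum_{z\in\mathcal P_t}\Phi_t(z)\le3 .
\]
Apply Lemma~\ref{lem:round} to the functions $\Phi_{t+1}$. The sequences $zv$ given by the resulting matching form $\mathcal P_{t+1}$, and unmatched sequences are discarded. Finally take $\mathcal P=\mathcal P_L$, and note that $2L\theta+L\eps\le\ell^{-45}$.
\end{proof}

Next we show that (\ref{eq:sum}) survives when the interior vertices must come from small random sets.

\begin{lemma}\label{lem:res}
Let $N_0\ge n/(2\ell^{12})$. Independently for each $t\in[\ell]$, sample $N_0$ independent uniform vertices, and let $\xi_t(v)$ be $n/N_0$ times the number of occurrences of $v$. With probability $1-o(1)$, every $\xi_t$ is $\eps$-even, and uniformly in $x,y\in\Omega$,
\[
\sum_{z\in V^\ell}\omega(x,z,y)\prod_{t=1}^\ell\xi_t(z_t)=1\pm o(1).
\]
\end{lemma}

\begin{proof}
Evenness follows from (\ref{eq:conc}). Fix $x$, and for $0\le t\le\ell$ put
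\[
f_t(y)=\sum_{z\in V^t}\omega(x,z,y)\prod_{i\le t}\xi_i(z_i).
\]
Then $\|f_0\|_\infty\le n^{3k}$. If all $\xi_i$ are $\eps$-even, then $\sum_y\pi(y)f_t(y)=(1\pm\eps)^t$ by Lemma~\ref{lem:prod}. For $y=(y_1,\ldots,y_r)$ we have
\[
f_t(y)=\sum_vp(v\mid y)\,\xi_t(v)\,f_{t-1}(v,y_1,\ldots,y_{r-1}).
\]
Given $\xi_1,\ldots,\xi_{t-1}$, this is a sum of $N_0$ independent terms, each at most $2\ell^{12}\|f_{t-1}\|_\infty/D$. Its mean is $(M^*f_{t-1})(y)$, where $M^*$ is the adjoint of $M$ in $L^2(\pi)$. So by (\ref{eq:conc}), with probability $1-o(1)$, for all $x$ and $t$,
\[
\|f_t-M^*f_{t-1}\|_\infty\le\eps\|f_{t-1}\|_\infty .
\]
The matrix $M^*$ is stochastic. Iterating $T$ times and using Lemma~\ref{lem:mix}, we get for every $y$
\[
f_{t+T}(y)=(1\pm n^{-5})(1\pm\eps)^t\pm2T\eps\|f_t\|_\infty .
\]
In particular $\|f_{t+T}\|_\infty\le2+\|f_t\|_\infty/2$. Hence $\|f_{(T-1)T}\|_\infty\le4+2^{1-T}n^{3k}\le5$. One more application gives $f_\ell(y)=1\pm o(1)$.
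\end{proof}

We now describe the absorbing paths. We first define a \emph{frame}, which is a set of positions to be filled with vertices. A \emph{port} is a sequence of $r$ positions. Two ports $x,y$ may be joined by a \emph{tie}, which has its own sequence $z$ of interior positions. There are two kinds of ties.
\begin{itemize}
\item A \emph{short tie} has $|z|\le1$, and is read as the sequence $xz\bar y$.
\item A \emph{long tie} has $|z|=5T$, and is read as the sequence $\bar xzy$.
\end{itemize}
Both notions are symmetric in $x$ and $y$, up to reversing the sequence.

A \emph{gadget} has ports $x_i$ for $i\in\mathbb Z_{6T}$. For every $i$, a short tie joins $x_i$ and $x_{i+1}$. The tie between $x_0$ and $x_1$ has one interior position, called \emph{optional}, and the other short ties have none. For $1\le i<3T$, a long tie joins $x_i$ and $x_{-i}$.

The frame consists of $4\ell^3$ gadgets in a row and two \emph{terminal} ports. Long ties join the first terminal port to $x_0$ in the first gadget, $x_{3T}$ in each gadget to $x_0$ in the next one, and $x_{3T}$ in the last gadget to the second terminal port. The number of positions is $m=O(\ell^4)$.

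A \emph{filling} assigns a vertex to every position so that every port holds an element of $\Omega$. Its weight is the product of $\pi(x)$ over all ports, $\omega(x,z,\bar y)$ over all short ties, and $\omega(\bar x,z,y)$ over all long ties. Let $\Gamma$ be a random filling, chosen with probability proportional to its weight. Let $Y_s$ be its vertex in position $s$.

\begin{lemma}\label{lem:abs}
The random filling $\Gamma$ has the following properties.
\begin{itemize}
\item[(a)] Suppose that all $Y_s$ are distinct. For every set $R'$ of optional vertices of $\Gamma$, there is a tight path whose vertices are those of $R'$ and the non-optional vertices of $\Gamma$. It begins with the reverse of the first terminal port and ends with the second terminal port.
\item[(b)] $\Pp(Y_s=v)=(1\pm n^{-3})/n$ for all $s$ and $v$.
\item[(c)] $\Pp(Y_s=v,\ Y_{s'}=Y_{s''})\le2/(nD)$ for all $s$, $v$ and $s'\ne s''$.
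\item[(d)] Up to a factor $1\pm n^{-3}$ in the probability of each outcome, the optional vertices and the two terminal ports are independent, the former uniform on $V$ and the latter with law $\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
A gadget can be traversed from $x_0$ to $x_{3T}$, using short and long ties alternately, in either of the orders
\[
x_0,x_1,x_{-1},x_{-2},x_2,x_3,x_{-3},\ldots\qquad\text{or}\qquad x_0,x_{-1},x_1,x_2,x_{-2},x_{-3},x_3,\ldots
\]
In both, the ports are read forwards and backwards alternately. Both routes use all ports and all long ties of the gadget, and only the first uses the optional position. We may choose the route separately in each gadget. Any $k$ consecutive positions lie in a single tie together with its ports, so they hold an edge of $H$. This proves (a).

For (b) and (c), mark at most three positions. Every long tie has $T$ consecutive unmarked interior positions, and we sum the weight over these. By (\ref{eq:cut}) and (\ref{eq:sum}), up to a factor $1\pm n^{-5}$, this replaces the tie by two independent walks, one hanging from each of its ports.

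Call a port marked if it or its hanging walk contains a marked position. Each gadget has $T$ consecutive short ties with empty interior whose $T-1$ intermediate ports are unmarked. Sum over these ports and their hanging walks. This leaves a factor $K^T(x,y)/\pi(y)=1\pm n^{-5}$, where $x$ and $y$ are the two outer ports.

We have made at most $m$ such cuts. Up to a factor $1\pm2n^{-4}$, the remaining weight is a probability distribution, and the remaining ports and ties form a forest. The components of this forest are independent. By reversibility, each component can be generated starting from any $r$ consecutive positions, with law $\pi$, and then adding one position at a time by the rule $p$.

In this distribution every position is uniform. Moreover, the positions can be ordered, starting with $s$, so that each later one takes any given value with conditional probability at most $1/D$. This gives (b) and (c).

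For (d), sum over the interiors of all long ties, and then over all ports of each gadget other than $x_0$ and $x_1$. By the same estimates, what remains is a product. Its factors are $\pi$ for each terminal port and $P(x_0v\bar x_1)$ for each gadget, where $v$ is the optional vertex.
\end{proof}

\section{Proofs of Theorems \ref{thm:regular}, \ref{thm:main} and \ref{thm:dirac}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the notation of Section 2. Let $N=\lfloor n/L\rfloor$, and let $\Gamma_1,\ldots,\Gamma_N$ be independent copies of $\Gamma$. Call $\Gamma_i$ \emph{bad} if one of its vertices occurs twice in it or occurs in another $\Gamma_j$, and \emph{good} otherwise. Let $\zeta(v)$ be the number of positions of bad fillings that hold $v$. Let $U$ be the set of vertices that occur in no filling.

Consider the four blocks of integers
\[
B_1=[-2\ell,-\ell-1],\quad B_2=[-\ell,-1],\quad B_3=[1,\ell],\quad B_4=[\ell+1,2\ell].
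\]
Split the $4\ell^3$ optional positions of the frame into $4\ell$ classes of size $\ell^2$, indexed by the integers $t$ in these blocks. Put $N_0=N\ell^2$, so that $n/N_0\le2\ell^{12}$. Let $\xi_t(v)$ be $n/N_0$ times the number of positions of class $t$, in all $N$ fillings, that hold $v$.

For $v\in V$, $x,y\in\Omega$, and $t\in B_1$ or $t\in B_4$ respectively, define
\begin{align*}
\varphi_{t,v}(x)&=\E\Big[\one_{X_t=v}\prod_{i\in B_1,\,i<t}\xi_i(X_i)\ \Big|\ (X_{-2\ell-r},\ldots,X_{-2\ell-1})=x\Big],\\
\varphi_{t,v}(y)&=\E\Big[\one_{X_t=v}\prod_{i\in B_4,\,i>t}\xi_i(X_i)\ \Big|\ (X_{2\ell+1},\ldots,X_{2\ell+r})=y\Big].
\end{align*}
These functions measure how much a connection that starts at $x$, or ends at $y$, uses the vertex $v$. If all $\xi_i$ are $\eps$-even, then Lemma~\ref{lem:prod} gives $\varphi_{t,v}\le2/D$. Conditioning on $X_t=v$ instead, it gives $\E_\pi\varphi_{t,v}\le2/n$.

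For a path or a filling $Q$, we let $\varphi_{t,v}(Q)$ be the value of $\varphi_{t,v}$ on the last $r$ vertices of $Q$ if $t\in B_1$, and on its first $r$ vertices if $t\in B_4$. For a filling, these vertices are the ends specified in Lemma~\ref{lem:abs}(a).

\medskip
\textbf{Claim 1.} With probability $1-o(1)$, the following hold.
\begin{itemize}
\item[(A1)] Every $\xi_t$ is $\eps$-even, and the conclusion of Lemma~\ref{lem:res} holds for each of the four blocks.
\item[(A2)] $\sum_{i=1}^N\varphi_{t,v}(\Gamma_i)\le3/L$ for all $t\in B_1\cup B_4$ and $v\in V$.
\item[(A3)] $\one_U/q$ is $\eps$-even, where $q=(1-m/n)^N=1-o(1)$.
\item[(A4)] $\zeta$ is $\ell^{-15}$-sparse.
\end{itemize}

\medskip
Properties (A1) and (A2) depend only on the optional vertices and the terminal ports. By Lemma~\ref{lem:abs}(d), their joint law is within a factor $(1+n^{-3})^N\le2$ of the independent one, so we may work with the latter. Then (A1) is Lemma~\ref{lem:res}. Given the functions $\xi_t$, the sum in (A2) has independent terms in $[0,2/D]$ and mean at most $2N/n\le2/L$. So (A2) follows from (\ref{eq:conc}).

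Fix $x\in\Omega$. For a filling $\Gamma$ put $a(\Gamma)=\sum_sp(Y_s\mid x)$. Then $a(\Gamma)\le m/D$ and $\E a(\Gamma)\le2m/n$.

By Lemma~\ref{lem:abs}(b),(c) and inclusion--exclusion, a given vertex $v$ occurs in $\Gamma$ with probability $m/n\pm3m^2/(nD)$. Hence $\Pp(v\in U)=q\pm1/D$. Apply Lemma~\ref{lem:conc} to $Z=p(\one_{V\setminus U}\mid x)$, where $Z_i$ is the same quantity with $\Gamma_i$ deleted. Since $0\le Z-Z_i\le a(\Gamma_i)$, we obtain (A3) from (\ref{eq:conc}).

Finally let $Z=p(\zeta\mid x)$, which is the sum of $a(\Gamma_i)$ over the bad fillings. An independent copy of $\Gamma$ meets a fixed filling with probability at most $2m^2/n$. So Lemma~\ref{lem:abs}(b),(c) give
\[
\E Z\le Nm\Big(\frac2n\cdot\frac{2m^2N}n+\frac{2m^2}{nD}\Big)=O(\ell^{-16}).
\]
Again let $Z_i$ be the same quantity with $\Gamma_i$ deleted. The fillings that are good in the absence of $\Gamma_i$ have no repeated vertices and are pairwise disjoint. Thus their $a$-values sum to at most $1$, and at most $m$ of them meet $\Gamma_i$. It follows that
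\[
0\le Z-Z_i\le\frac{(m+1)m}D,\qquad\E[Z-Z_i\mid\Gamma_j,\,j\ne i]\le\frac{2m}n+\frac{2m^2}n .
\]
As $Nm^2/n=o(1)$, (A4) follows from (\ref{eq:conc}). This proves Claim 1.

\medskip
Fix fillings that satisfy (A1)--(A4), and let $R$ be the set of optional vertices of the good fillings. For each good filling take the path of Lemma~\ref{lem:abs}(a) with no optional vertices. We call these the \emph{absorbing paths}.

\medskip
\textbf{Claim 2.} There is a family $\mathcal Q$ of at least $n/(3L)$ vertex-disjoint tight paths in $V\setminus R$, each with more than $k$ vertices, which includes all absorbing paths and has the following properties.
\begin{itemize}
\item[(B1)] The set $W$ of vertices outside $R$ that are not covered by $\mathcal Q$ is $2\ell^{-15}$-sparse.
\item[(B2)] $\sum_{Q\in\mathcal Q}\varphi_{t,v}(Q)\le6/L$ for all $t\in B_1\cup B_4$ and $v\in V$.
\end{itemize}

\medskip
Partition $U$ at random into $U_1,\ldots,U_L$. By (A3) and (\ref{eq:conc}), we can fix a partition for which every $\chi_t=(L/q)\one_{U_t}$ is $2\eps$-even. We apply Lemma~\ref{lem:cover} with two kinds of functions on $V^L$.

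The first kind is $\Phi_x(z)=L^{-1}\sum_{t\le L}p(z_t\mid x)$ for $x\in\Omega$. In the $t$th term of $\mu(\Phi_x)$, condition on $X_t$ and apply Lemma~\ref{lem:prod}. This gives $\mu(\Phi_x)=(q/L)(1\pm2\eps)^L$.

The second kind is $z\mapsto\varphi_{t,v}(z)$. By the Markov property, its $\mu$-value is $qn/L$ times the expectation of $\one_{X_t=v}$ multiplied by at most $L+\ell$ functions that are $2\eps$-even, evaluated at distinct other terms of the walk. By Lemma~\ref{lem:prod}, this value is at most $2/L$.

Let $\mathcal P$ be the resulting family, and let $U'$ be the set of vertices it covers. For every $x\in\Omega$,
\[
p(\one_{U'}\mid x)=L\sum_{z\in\mathcal P}\Phi_x(z)=q(1\pm2\eps)^L\pm\ell^{-31}.
\]
Together with (A3), this shows that $U\setminus U'$ is $\ell^{-30}$-sparse and that $|\mathcal P|\ge n/(3L)$. Let $\mathcal Q$ consist of $\mathcal P$ and the absorbing paths. Every vertex of $W$ lies in $U\setminus U'$ or in a bad filling, so (B1) follows from (A4). Property (B2) follows from (A2) and Lemma~\ref{lem:cover}. This proves Claim 2.

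\medskip
Arrange the paths of $\mathcal Q$ cyclically. Each pair of consecutive paths gives a \emph{request} $(x,y)$, where $x$ consists of the last $r$ vertices of one path and $y$ of the first $r$ vertices of the next. Since $|W|\le2\ell^{-15}n\le|\mathcal Q|$, we can assign the vertices of $W$ to distinct requests.

For a request with an assigned vertex $u$, a \emph{connector} is a sequence $z=(z_{-2\ell},\ldots,z_{2\ell})$ with $z_0=u$. Its weight is
\[
\nu(z)=n\,\omega(x,z,y)\prod_{t\ne0}\xi_t(z_t).
\]
For any other request, a connector is a sequence $z=(z_t)_{t\in B_1\cup B_4}$, and its weight is $\nu(z)=\omega(x,z,y)\prod_t\xi_t(z_t)$.

Call a connector \emph{valid} if $\nu(z)>0$ and $z_t\in R$ for all $t\ne0$. Each $v\in R$ occupies exactly one position among all the fillings. So $\xi_t(v)=n/N_0$ for one value of $t$, and $\xi_t(v)=0$ for all others. Hence the vertices of a valid connector are distinct, and $xzy$ is a tight path.

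\medskip
\textbf{Claim 3.} The valid connectors of each request have total weight at least $1/2$. For each $v\in R$, the valid connectors containing $v$ have total weight $O(\ell^{-2})$, summed over all requests.

\medskip
Suppose that the entries $z_B$ in a block $B$ lie between sequences $a$ and $b$ of length at least $r$. By (\ref{eq:cut}) and (A1),
\begin{equation}\label{eq:block}
\sum_{z_B}P(az_Bb)\prod_{t\in B}\xi_t(z_t)=(1\pm o(1))P(a)P(b).
\end{equation}

Consider a request with an assigned vertex $u$. Using (\ref{eq:block}) for $B_1$ and $B_4$, we see that the marginal of $\nu$ on $z_{-\ell},\ldots,z_\ell$ is
\begin{equation}\label{eq:inner}
(1\pm o(1))\,\Pp\big(X_t=z_t\text{ for all }t\in B_2\cup B_3\mid X_0=u\big)\prod_{t\in B_2\cup B_3}\xi_t(z_t).
\end{equation}
Now use (\ref{eq:block}) for $B_2$ and $B_4$ instead, and then sum over $B_3$ by Lemma~\ref{lem:prod}. This shows that the marginal of $\nu$ on $B_1$ is
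\begin{equation}\label{eq:outer}
(1\pm o(1))\,\frac{P(xz_{B_1})}{\pi(x)}\prod_{t\in B_1}\xi_t(z_t).
\end{equation}
The symmetric formula holds for $B_4$ and $y$. For a request with no assigned vertex, (\ref{eq:outer}) and its symmetric version follow from one use of (\ref{eq:block}). In both cases Lemma~\ref{lem:prod} shows that $\nu$ has total weight $1\pm o(1)$.

If $v\notin R$, then every optional position that holds $v$ belongs to a bad filling. Thus $\xi_t\one_{V\setminus R}\le(n/N_0)\zeta$, and this function is $2\ell^{-3}$-sparse by (A4). By (\ref{eq:inner}), (\ref{eq:outer}) and Lemma~\ref{lem:prod}, the connectors with $z_t\notin R$ have weight $O(\ell^{-3})$ for each $t\ne0$. Summing over $t$ proves the first assertion.

Now let $v\in R$, and let $t$ be its class. First suppose $t\in B_1\cup B_4$. By (\ref{eq:outer}), Lemma~\ref{lem:prod} and (B2), the total weight of the connectors with $z_t=v$ is at most
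\[
\frac{2n}{N_0}\sum_{Q\in\mathcal Q}\varphi_{t,v}(Q)\le\frac{24\,\ell^{12}}L=O(\ell^{-2}).
\]
Next suppose $t\in B_2\cup B_3$, and write $\Pi$ for the product of $\xi_i(X_i)$ over $i\in(B_2\cup B_3)\setminus\{t\}$. Both $X_0$ and $X_t$ are uniform on $V$. So by (\ref{eq:inner}), the total weight is at most
\[
\frac{2n}{N_0}\sum_{u\in W}\E[\one_{X_t=v}\,\Pi\mid X_0=u]=\frac{2n}{N_0}\,\E[\one_W(X_0)\,\Pi\mid X_t=v].
\]
This is $O(\ell^{-3})$ by (B1) and Lemma~\ref{lem:prod}. This proves Claim 3.

\medskip
For each request $i$, let $\mathcal H_i$ consist of the sets $\{z_t:t\ne0\}\subseteq R$ given by its valid connectors. These sets have size at most $4\ell$. Let $I'$ be a nonempty set of requests, and let $C$ be a cover of $\bigcup_{i\in I'}\mathcal H_i$. By Claim 3, $|I'|/2\le O(\ell^{-2})|C|$, so $|C|>8\ell|I'|$. Theorem~\ref{thm:haxell} now gives pairwise disjoint valid connectors for all requests.

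These connectors join the paths of $\mathcal Q$ into one tight cycle, which contains every vertex outside $R$. By Lemma~\ref{lem:abs}(a), we can insert each unused vertex of $R$ into its absorbing path without changing the first or last $r$ vertices of that path. The result is a tight Hamilton cycle of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $\Delta\le n^{k-1}$ be the common vertex degree, and let $w\equiv1/\Delta$. This is a perfect fractional matching, and condition (ii) of Theorem~\ref{thm:main} follows from the minimum degree assumption. Put $\lambda=(1-\delta)/(k-1)$. By Theorem~\ref{thm:opp} and induction on $j$, every face $S$ of size $k-2-j$ satisfies
\[
\lambda_w(S)\le\frac{\lambda}{1-j\lambda}\le(k-1)\lambda=1-\delta .
\]
So Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
Put $\eta=\gamma/(20k)$. For a $(k-2)$-set $S$ and nonnegative functions $f,g$ on $[n]\setminus S$, the hypothesis gives
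\begin{equation}\label{eq:eml}
\langle f,A_Sg\rangle\le\frac dn\|f\|_1\|g\|_1+\eta d\|f\|_2\|g\|_2 .
\end{equation}
The same bound holds for the adjacency matrix of $N_H(S)$. We write $a_+=\max\{a,0\}$ and $a_-=\max\{-a,0\}$.

\medskip
\textbf{Claim 4.} There are $\kappa=\kappa(k,\gamma)$ and $w:E(H)\to[1,\kappa]$ such that $w(\{v\})$ does not depend on $v$.

\medskip
Suppose that no such $w$ exists for a given $\kappa$. The possible vectors $(w(\{v\}))_v$ form a compact convex set that misses the line of constant vectors. So there is a nonzero $y\in\mathbb R^n$ with $\sum_vy(v)=0$ and $\sum_ew(e)y(e)<0$ for every $w:E(H)\to[1,\kappa]$, where $y(e)=\sum_{v\in e}y(v)$.

Scale $y$ so that $\sum_vy(v)_+=\sum_vy(v)_-=n$. Take $w(e)=\kappa$ when $y(e)>0$, and $w(e)=1$ otherwise. All vertex degrees are at most $n^{k-2}d$, so
\[
\kappa\sum_ey(e)_+<\sum_ey(e)_-\le n^{k-1}d .
\]
It therefore suffices to prove that $\sum_ey(e)_+=\Omega(n^{k-1}d)$, with an implied constant depending only on $k$ and $\gamma$.

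Let $B,B'\subseteq[n]$ with $|B|\ge n/(16k)$ and $|B'|\ge n/2$. Apply (\ref{eq:eml}) to the indicators of $B$ and of the complement of $B'$, and use the codegree condition. This shows that every $(k-2)$-set $S$ lies in at least $\gamma d|B|/4$ edges $S\cup\{u,u'\}$ of $H$ with $u\in B$ and $u'\in B'$. We draw two consequences.
\begin{itemize}
\item[(C1)] Every vertex lies in $\Omega(n^{k-2}d)$ edges whose other vertices are all in $B'$.
\item[(C2)] There are $\Omega(n^{k-1}d)$ edges consisting of $k-1$ vertices of $B$ and one vertex of $B'$.
\end{itemize}

If $y\ge0$ on at least $n/2$ vertices, let $B'$ be the set of these vertices. An edge given by (C1) at $v$ has $y(e)\ge y(v)$. Summing over the vertices with $y(v)>0$ gives the required bound.

Otherwise $\sum_v(y(v)-3/2)_+\ge n/4$. Let $B'=\{v:y(v)>-2\}$, which has at least $n/2$ elements. An edge given by (C1) at $v$ now has $y(e)\ge y(v)-2k$. So we are done if $\sum_v(y(v)-2k)_+\ge n/8$. In the remaining case, $B=\{v:y(v)>3/2\}$ has at least $n/(16k)$ elements, and every edge given by (C2) has $y(e)\ge\frac32(k-1)-2\ge1$. This proves Claim 4.

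\medskip
\textbf{Claim 5.} $\lambda_w(S)\le1-\gamma/(8\kappa)$ for every $S$ with $|S|\le k-2$.

\medskip
Let a graph have edge weights $w_{uv}$ and weighted degrees $w_u$. The eigenvalues of its random walk, other than one copy of $1$, lie in $[-1+\delta,1-\delta]$ provided that every $f$ satisfies
\begin{equation}\label{eq:forms}
\begin{aligned}
\sum_{uv}w_{uv}(f(u)-f(v))^2&\ge\delta\min_{c\in\mathbb R}\sum_uw_u(f(u)-c)^2,\\
\sum_{uv}w_{uv}(f(u)+f(v))^2&\ge\delta\sum_uw_uf(u)^2 .
\end{aligned}
\end{equation}

First let $|S|\le k-3$. All codegrees of $H$ lie between $d/2$ and $2d$. So $N_w(S)$ is a complete graph whose weights differ by a factor of at most $4\kappa$. An unweighted complete graph on at least three vertices satisfies (\ref{eq:forms}) with $\delta=1/2$. Hence $N_w(S)$ satisfies it with $\delta=1/(8\kappa)$.

Now let $|S|=k-2$. In the sums below, $uv$ runs over the edges of $N_H(S)$. If $g\ge0$ is supported on at most $n/2$ vertices, then (\ref{eq:eml}) gives
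\[
\sum_{uv}(g(u)-g(v))^2\ge\big(\tfrac12+\gamma\big)d\|g\|_2^2-\big(\tfrac12+\eta\big)d\|g\|_2^2\ge\tfrac12\gamma d\|g\|_2^2 .
\]
Let $c$ be a median of $f$. Applying this to $(f-c)_+$ and $(f-c)_-$ gives $\sum_{uv}(f(u)-f(v))^2\ge\frac12\gamma d\|f-c\|_2^2$. Also $\|f_+\|_1\|f_-\|_1\le n\|f\|_2^2/4$, so (\ref{eq:eml}) gives
\[
\sum_{uv}(f(u)+f(v))^2\ge\big(\tfrac12+\gamma\big)d\|f\|_2^2-2\langle f_+,A_Sf_-\rangle\ge\tfrac12\gamma d\|f\|_2^2 .
\]
The edge weights are at least $1$ and the weighted degrees are at most $2\kappa d$. So (\ref{eq:forms}) holds with $\delta=\gamma/(4\kappa)$. This proves Claim 5.

\medskip
Rescale $w$ to a perfect fractional matching. Then $w(e)\ge1/(\kappa n^{k-1})$, and $w(e)\le(2\kappa/d)\,w(S)$ for every $(k-1)$-set $S\subset e$. For large $n$, Theorem~\ref{thm:main} applies with $\delta=\gamma/(8\kappa)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
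We may assume $\gamma<1/2$. Put $d=pn$ and $\eta=\gamma/(20k)$. Each link graph of $G^{(k)}(n,p)$ is a binomial random graph, and $\E A_S=p(J-I)$. The matrix Bernstein inequality \cite{Tro} gives
\[
\Pp\big(\|A_S-\E A_S\|\ge\eta d/2\big)\le2n\exp(-\eta^2d/10).
\]
By Chernoff's bound, some codegree exceeds $2d$ with probability at most $n^ke^{-d/3}$. A union bound over $S$ shows that the hypotheses of Theorem~\ref{thm:dirac} hold with probability $1-o(1)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} E. Aigner-Horev and G. Levy, Tight Hamilton cycles in cherry-quasirandom 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 30 (2021).
\bibitem{ABKP} P. Allen, J. B\"ottcher, Y. Kohayakawa and Y. Person, Tight Hamilton cycles in random hypergraphs, \emph{Random Structures Algorithms} 46 (2015).
\bibitem{APP} P. Allen, O. Parczyk and V. Pfenninger, Resilience for tight Hamiltonicity, \emph{Combinatorial Theory} 4 (2024).
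\bibitem{BJ} D. Brada\v{c} and O. Janzer, Hamiltonicity of regular sublinear expanders, preprint.
\bibitem{CVZ} C. Chekuri, J. Vondr\'ak and R. Zenklusen, Multi-budgeted matchings and matroid intersection via dependent rounding, \emph{Proc. SODA} (2011).
\bibitem{CHL} Y. Chen, J. Han and X. Liu, Tight Hamiltonian cycles in uniformly dense 3-graphs, arXiv:2608.14338.
\bibitem{DK} I. Dinur and T. Kaufman, High dimensional expanders imply agreement expanders, \emph{Proc. FOCS} (2017).
\bibitem{DMMPS} N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov, Hamiltonicity of expanders: optimal bounds and applications, arXiv:2402.06603.
\bibitem{FN} A. Ferber and R. Nenadov, Spanning universality in random graphs, \emph{Random Structures Algorithms} 53 (2018).
\bibitem{Fre} D. A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975).
\bibitem{FKL} A. Frieze, M. Krivelevich and P.-S. Loh, Packing tight Hamilton cycles in 3-uniform hypergraphs, \emph{Random Structures Algorithms} 40 (2012).
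\bibitem{HHM} H. H\`an, J. Han and P. Morris, Factors and loose Hamilton cycles in sparse pseudo-random hypergraphs, \emph{Random Structures Algorithms} 61 (2022).
\bibitem{Hax} P. E. Haxell, A condition for matchability in hypergraphs, \emph{Graphs Combin.} 11 (1995).
\bibitem{JKS} F. Joos, M. K\"uhn and B. Sch\"ulke, Decomposing hypergraphs into cycle factors, arXiv:2104.06333.
\bibitem{KK} G. Y. Katona and H. A. Kierstead, Hamiltonian chains in hypergraphs, \emph{J. Graph Theory} 30 (1999).
\bibitem{KS} M. Krivelevich and B. Sudakov, Sparse pseudo-random graphs are Hamiltonian, \emph{J. Graph Theory} 42 (2003).
\bibitem{KO} D. K\"uhn and D. Osthus, On P\'osa's conjecture for random graphs, \emph{SIAM J. Discrete Math.} 26 (2012).
\bibitem{LLYZ} H. Lin, H. Lu, F. Yuan and X. Zhao, A local spectral condition for perfect matchings in 3-graphs, arXiv:2604.13726.
\bibitem{LWZZ} H. Lin, G. Wang, J. Zhang and W. Zhou, Large tight components and Dirac thresholds for tight Hamilton cycles, arXiv:2610.38560.
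\bibitem{Liu} P. Liu, Exact local spectral thresholds for loose and tight Hamilton cycles in 3-graphs, arXiv:2611.12453.
\bibitem{LO} P. Liu and S. O, Exact local spectral thresholds for perfect matchings in 3-graphs and 3-partite 3-graphs, arXiv:2609.26832.
\bibitem{LY} H. Lu and F. Yuan, A spectral condition for perfect matchings in 3-partite 3-graphs, arXiv:2606.15771.
\bibitem{Mon} R. Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019).
\bibitem{Opp} I. Oppenheim, Local spectral expansion approach to high dimensional expanders, Part I: Descent of spectral gaps, \emph{Discrete Comput. Geom.} 59 (2018).
\bibitem{RRRSS} C. Reiher, V. R\"odl, A. Ruci\'nski, M. Schacht and E. Szemer\'edi, Minimum vertex degree condition for tight Hamiltonian cycles in 3-uniform hypergraphs, \emph{Proc. Lond. Math. Soc.} 119 (2019).
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, An approximate Dirac-type theorem for $k$-uniform hypergraphs, \emph{Combinatorica} 28 (2008).
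\bibitem{Shu} X. Shu, Tight Hamilton cycles in linearly quasirandom 3-graphs, arXiv:2607.21568.
\bibitem{Tro} J. A. Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} 12 (2012).
\end{thebibliography}
\end{document}
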